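\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Exact dark fringes in Schwinger pair production by single-lobe pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smooth single-lobe electric pulses were recently found numerically to create fringed pair spectra. The effect was attributed to the escape of a turning point to imaginary infinity at a critical Keldysh parameter $\gamma_*$. We prove that these pulses produce completely dark fringes, and that the escape is not needed. For every profile $\exp[-P(z)]$ with $P$ an even polynomial of degree at least four, the exact spectrum at zero longitudinal momentum has infinitely many zeros. This holds at every field strength and duration, in scalar and spinor QED. The Gaussian is the only exception among such profiles: it has finitely many zeros, and none when $|eE_0|\tau^2$ is large. For $\exp(-z^2-az^4)$ we show that the semiclassical onset of dark fringes lies at $\gamma_*^{5/9+o(1)}$ as $a\to0$, far below $\gamma_*$. For fermions, including gapped Dirac materials, exact sum rules give a necessary and sufficient criterion for dark fringes in terms of the derivatives of the field at its peak.
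\end{abstract}

\maketitle

\paragraph{Introduction.}

A strong electric field creates particle pairs from the vacuum~\cite{sauter,schwinger,fedotov}. When the field depends on time, the momentum distribution of the pairs records its shape. Carrier oscillations and pulse trains produce fringes, which are understood as interference between complex turning points (TPs)~\cite{hebenstreit,dumlu,akkermans}. The influence of the envelope has been studied with the same tools~\cite{linder,jangir}.

Aleksandrov, Dorodnyi, and Akimkina~\cite{ADA} recently observed that a carrier is unnecessary. Their numerical spectra are smooth for the Gaussian $\mathrm{e}^{-z^2}$ but fringed for $f_a(z)=\mathrm{e}^{-z^2-az^4}$. They related this to the TP on the imaginary axis, which disappears when the Keldysh parameter reaches
\begin{equation}
\gamma_*(a)=\int_0^\infty \mathrm{e}^{y^2-ay^4}dy .
\end{equation}
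They proposed the convergence of $\int_0^\infty E(it)dt$ as a diagnostic for fringes, and $\gamma_*$ as the onset scale. Their evidence is numerical and semiclassical. Exact zeros of a transition probability are known in special models, such as solitonic fields~\cite{kim} and inverted power-law barriers~\cite{ABB,soley}. Oscillations also occur in nonlinear level-crossing models~\cite{vitanov}. We know of no general result that decides which single-lobe pulses have such zeros at arbitrary field strength.

Here we prove that absolute convergence of the imaginary-time integral forces infinitely many exact zeros. We also show that it is not necessary. What matters is whether the field grows faster off the imaginary axis than on it. This gives a complete classification of the profiles $\mathrm{e}^{-P}$ and a corrected onset scale. All results are analytic, and the proofs are in the Supplemental Material.

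\paragraph{Dark fringes at arbitrary field strength.}

We set $\hbar=c=1$ and consider a homogeneous, linearly polarized field $E(t)=E_0f(t/\tau)$. Define
\begin{equation}
\lambda=|eE_0|\tau^2,\qquad \mu=\tau\sqrt{m^2+p_\perp^2},\qquad \gamma=\mu/\lambda .
\end{equation}
At $p_\perp=0$, $\gamma$ is the usual Keldysh parameter. Let $z=t/\tau$, $G(z)=\int_0^zf$, and $q=\lambda G$. We measure the longitudinal momentum at the center of the pulse. The mode with $p_\parallel=0$ obeys
\begin{equation}
\varphi''+(\mu^2+U)\varphi=0,\qquad U=q^2+isq',
\label{eq:mode}
\end{equation}
with $s=0$ in scalar QED and $s=1$ in spinor QED.

We call $f$ \emph{admissible} if it is entire, even, real on the real axis, and decays faster than any exponential as $\re z\to\pm\infty$, uniformly in each horizontal strip. Write $q_\infty=q(+\infty)$ and $\omega_\infty=(\mu^2+q_\infty^2)^{1/2}$. Take the solution $\varphi\sim\mathrm{e}^{-i\omega_\infty z}$ at $z\to+\infty$, and put $r=i\varphi'(0)/[\mu\varphi(0)]$. The exact occupation number is $n=b^2$, where
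\begin{equation}
b=\frac{\im r}{\re r}\ \ (s=0),\qquad b=\frac{1-|r|^2}{1+|r|^2}\ \ (s=1).
\label{eq:b}
\end{equation}
The amplitude $b$ is real, so it must vanish wherever it changes sign. We call a sign change a \emph{node}.

A node is a completely dark ring in the plane $p_\parallel=0$. It is also a longitudinal fringe. If $q_\infty\ne0$ and $p_\perp$ is held at a node, then $n$ as a function of $p_\parallel$ has an exact zero between two positive maxima (Appendix~A).

\begin{theorem}\label{th:main}
Let $f$ be admissible. Suppose that, for some $K\ge1$ and $0<\varepsilon\le1$, the ratio
\begin{equation}
\mathcal R(y)=\frac{\max\{|G(z)|:\ |\re z|\le Ky,\ |\im z|\le y\}}{1+\int_0^{(1+\varepsilon)y}|f(iu)|\,du}
\label{eq:ratio}
\end{equation}
is unbounded for $y\ge1$. Then for any $\lambda_0,\gamma_1>0$ there is a $\gamma_2$ such that, for every $\lambda\ge\lambda_0$ and for $s=0,1$, the amplitude has a node with $\gamma_1<\gamma<\gamma_2$. In particular, it has infinitely many nodes for each $\lambda>0$.
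\end{theorem}

The window $(\gamma_1,\gamma_2)$ does not depend on $\lambda$. The nodes therefore stay at finite Keldysh parameter in the nonperturbative limit $\lambda\to\infty$.

The theorem has a classical linear counterpart. To first order in the field, $b$ is proportional to the Fourier transform of $f$. A nonnegative Fourier transform forces the \emph{ridge inequality} $|f(x+iy)|\le f(iy)$~\cite{lukacs}. Marcinkiewicz showed that $\mathrm{e}^{-P}$ cannot have such a transform if $\deg P>2$~\cite{marcinkiewicz}; see also Ref.~\cite{polya}. Our proof uses inverse spectral theory to carry this obstruction to all orders in the field (Appendix~B).

\begin{corollary}
The conclusion of Theorem~\ref{th:main} holds for
(i) every nonzero admissible $f$ with $\int_0^\infty|f(iu)|du<\infty$, and
(ii) every $f=\mathrm{e}^{-P}$, where $P=cz^{2d}+\dots$ is a real even polynomial with $c>0$ and $d\ge2$.
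\end{corollary}

\begin{proof}
In case (i) the denominator of $\mathcal R$ is bounded, while the numerator is unbounded by Liouville's theorem.

In case (ii), $\ln|f(z)|\sim c|z|^{2d}$ on the ray $\arg z=\pi/2d$, where $\im z\le|z|/\sqrt2$. Take $y=|z|/\sqrt2+1$, $K=2$, and $\varepsilon=1/4$. By Cauchy's estimate the numerator is at least $|f(z)|$. The logarithm of the denominator is at most $[c+o(1)](5|z|/4\sqrt2)^{2d}$, and $5<4\sqrt2$.
\end{proof}

Part (i) proves that the diagnostic of Ref.~\cite{ADA} is sufficient, since $f_a(iu)>0$ and convergence is then absolute. Part (ii) shows that it is not necessary. For example, $\mathrm{e}^{-z^2-az^6}$ has a divergent imaginary-time integral and keeps its TP on the imaginary axis for all $\gamma$. It nevertheless has infinitely many nodes for every $a>0$.

The remaining case $d=1$ behaves in the opposite way (Appendix~C).

\begin{theorem}\label{th:gauss}
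Let $f=\mathrm{e}^{-z^2}$ and $s=0$ or $1$. For each $\lambda>0$, $b$ has only finitely many zeros in $\mu>0$. There is a constant $\lambda_1$ such that it has none if $\lambda\ge\lambda_1$.
\end{theorem}

\paragraph{Semiclassical onset.}

We now fix $\gamma$ and let $\lambda\to\infty$. At $p_\perp=0$ this is the subcritical limit, because $\lambda=E_\text{c}/(\gamma^2E_0)$ with $E_\text{c}=m^2/|e|$. Call $\gamma$ \emph{bright} if $b\ne0$ for all large $\lambda$. Call it \emph{dark} if $b$ changes sign in every $\lambda$ interval of some fixed length that lies far enough out.

For the pulses of Ref.~\cite{ADA},
\begin{equation}
|f_a(x+iy)|=f_a(iy)\,\mathrm{e}^{-x^2(1-6ay^2)-ax^4}.
\label{eq:ridge_a}
\end{equation}
The ridge inequality thus holds up to the height $y=1/\sqrt{6a}$. The TP on the imaginary axis reaches this height at
\begin{equation}
\gamma_\text{r}(a)=\int_0^{1/\sqrt{6a}}\mathrm{e}^{y^2-ay^4}dy .
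\end{equation}

\begin{theorem}\label{th:onset}
Let $f=f_a$ with $a>0$, and let $s=0$ or $1$.
(i) Every $\gamma\le\gamma_\text{r}$ is bright.
(ii) Every $\gamma>\gamma_*$ is dark.
(iii) For each $\varepsilon>0$ and all sufficiently small $a$, every $\gamma\ge\gamma_\text{r}^{1+\varepsilon}$ other than $\gamma_*$ is dark.
\end{theorem}

The proof is in Appendix~D. As $a\to0$, Laplace's method gives $\ln\gamma_\text{r}\sim5/(36a)$ and $\ln\gamma_*\sim1/(4a)$. The onset $\gamma_\text{c}$, defined as the infimum of the dark values, therefore satisfies
\begin{equation}
\gamma_\text{c}=\gamma_*^{\,5/9+o(1)}\qquad(a\to0).
\end{equation}
For a weak deformation, TPs off the axis take over long before the TP on the axis escapes.

\paragraph{Counting fringes in spinor QED and Dirac materials.}

Gapped Dirac materials provide an analog of pair creation~\cite{allor,akal,ADA}. For a half-gap $\Delta$ and Fermi velocity $v_\text{F}$, the mode equation is Eq.~\eqref{eq:mode} with $s=1$ and
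\begin{equation}
\lambda=\frac{|eE_0|v_\text{F}\tau^2}{\hbar},\qquad
\mu=\frac{\tau}{\hbar}\sqrt{\Delta^2+(\hbar v_\text{F}k_\perp)^2}.
\end{equation}
All the results above therefore apply to the conduction-band occupation. Part (i) of the Corollary also covers the zero-area pulses $f_a(z)-\eta f_a(\eta z)$, $0<\eta<1$, used in Ref.~\cite{ADA} to model far-field transients.

For $s=1$ the nodes can be counted exactly. Let $F=\sum_{j\ge1}F_j(z)\mu^{-j}$ be the formal solution of
\begin{equation}
\mu\sinh F=-q-\tfrac i2F' ,
\label{eq:formal}
\end{equation}
and set $M_n=-i\pi F_{2n+2}(0)$. These are real polynomials in $\lambda$ and the derivatives of $f$ at the origin. For $f(0)=1$,
\begin{equation}
\begin{gathered}
M_0=\frac{\pi\lambda}{2},\qquad M_1=-\frac{\pi\lambda}{8}f''(0),\\
M_2=\frac{\pi\lambda}{32}f^{(4)}(0)+\frac{\pi\lambda^3}{3}.
\end{gathered}
\label{eq:moments}
\end{equation}
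Put $\rho=\mu^2$ and $L(\rho)=-\ln|r|$. For $\rho>0$ this is $\artanh b$. The same definition of $r$ extends $L$ to $-q_\infty^2<\rho<0$.

\begin{theorem}\label{th:count}
Let $s=1$, and let $f$ be admissible and positive on the real axis. Then $L>0$ for $\rho<0$, and
\begin{equation}
\int_{-q_\infty^2}^\infty\rho^nL(\rho)\,d\rho=M_n,\qquad n=0,1,\dots
\label{eq:sumrule}
\end{equation}
The number of nodes in $\mu>0$ is the least degree of a nonzero real polynomial $Q=\sum_lQ_l\rho^l$ for which all matrices $(\sum_lQ_lM_{i+j+l})_{i,j=0}^N$ are positive semidefinite. It is infinite if no such $Q$ exists. In particular, there is no node if and only if $\det(M_{i+j})_{i,j=0}^N>0$ for every $N$.
\end{theorem}

The proof is in Appendix~E. The sum rules are relatives of the trace formulas for self-adjoint Schr\"odinger and Dirac operators~\cite{GHSZ,clark}. They count fringes because the unphysical interval $\rho<0$ contributes with a fixed sign. One negative determinant certifies a node. For instance, $N=1$ shows that a node exists whenever
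\begin{equation}
f^{(4)}(0)<f''(0)^2-\tfrac{32}{3}\lambda^2 .
\end{equation}

\paragraph{Discussion and outlook.}

Dark fringes are the rule for the bell-shaped profiles $\mathrm{e}^{-P}$. Any polynomial correction to the Gaussian exponent that raises its degree creates infinitely many, however small the correction is and however strong the field. The governing property is the ridge inequality rather than the convergence of an imaginary-time integral.

The results have limits. They concern nodes at $p_\parallel=0$ and do not count further longitudinal oscillations. The constants $\gamma_2$ and $\lambda_1$ have not been evaluated, and distant nodes lie where the yield is very small. For $a=1$ we place the onset only between $\gamma_\text{r}$ and $\gamma_*$. We have not excluded finitely many zeros for the Gaussian at $\lambda<\lambda_1$. For fermions, Theorem~\ref{th:count} reduces the absence of nodes in that range to the positivity of explicit polynomials in $\lambda$.

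\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
{\bf\large Exact dark fringes in Schwinger pair production by single-lobe pulses}

\vspace{0.1cm}
{\it Supplemental Material}
\end{center}

Appendix~A collects properties of the exact amplitude. Appendices~B--E prove Theorems~\ref{th:main}--\ref{th:count}, in that order. The letters $C$ and $c$ denote positive constants that may change from line to line.

\begin{center}
{\bf A. THE EXACT AMPLITUDE}
\end{center}

\emph{Reality.} For $s=1$, $\varphi$ is the first component of a solution of
\begin{equation}
i\psi'=(q\sigma_z+\mu\sigma_x)\psi ,
\label{eq:dirac}
\end{equation}
and $r=\psi_2(0)/\psi_1(0)$ because $q(0)=0$. We extend $r$ to $\im\mu\le0$ using the branch with $\omega_\infty\sim\mu$ at infinity.

Since $U$ is even, $\varphi(-z,\mu)$ is also a solution. Expand it in $\varphi(z,\pm\mu)$ by matching at $z=0$. The coefficient of $\mathrm{e}^{i\omega_\infty z}$ in $\varphi$ at $z\to-\infty$ is then
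\begin{equation}
\beta=\frac{r(-\mu)-r(\mu)}{r(-\mu)+r(\mu)} .
\end{equation}
We have $n=|\beta|^2$. For $s=1$ this uses the fact that the incoming negative-frequency and outgoing positive-frequency unit spinors have first components of equal modulus.

Let $\mu$ be real. For $s=0$, $r(-\mu)=\bar r(\mu)$, and conservation of the Wronskian gives $\re r>0$. For $s=1$, $r(-\mu)=1/\bar r(\mu)$. Thus $\beta=-ib$ and $\beta=b$, respectively, which proves $n=b^2$. The jump $J(\mu)=r(\mu)-r(-\mu)$ equals
\begin{equation}
J=2ib\re r\quad(s=0),\qquad J=-b\,(1+|r|^2)/\bar r\quad(s=1).
\label{eq:J}
\end{equation}

\emph{Adiabatic frame.} Let $\omega=(\mu^2+q^2)^{1/2}$. For $s=0$ write $\varphi=(c_++c_-)/\sqrt{2\omega}$ and $\varphi'=-i\sqrt{\omega/2}\,(c_+-c_-)$. For $s=1$ expand $\psi$ in the instantaneous eigenvectors, with coefficients $c_+$ and $-ic_-$. In both cases
\begin{equation}
c_\pm'=\mp i\omega c_\pm+hc_\mp,\qquad
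h=\frac{qq'}{2\omega^2}\quad(s=0),\qquad h=\frac{i\mu q'}{2\omega^2}\quad(s=1).
\label{eq:frame}
\end{equation}
Suppose $\im\mu\le0$ and $|\mu|\ge\gamma_1\lambda$, with $\gamma_1$ large depending only on $f$. On the real axis, $\im\omega\le0$ and $\int|h|dz\le C/\gamma_1$. The Volterra equation for the solution with $c_-/c_+\to0$ at $+\infty$ then has a bounded kernel and gives $c_-/c_+=O(1/\gamma_1)$. Hence $r$ is analytic in this region, continuous up to its boundary, and
\begin{equation}
|r-1|\le\tfrac12 .
\label{eq:near1}
\end{equation}
For fixed $\lambda$, $U-U(\infty)$ is a Schwartz function. The standard high-energy expansion~\cite{marchenko} therefore holds uniformly in the closed half-plane:
\begin{equation}
r\sim1+\sum_{n\ge1}r_n\mu^{-2n}.
\label{eq:asym}
\end{equation}
The coefficients are fixed by the Riccati equation for $\varphi'/\varphi$. Odd powers are absent because $U$ is even.

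\emph{Decay.} For any $Y\ge1$ and $\lambda_0>0$ there is a $\gamma_2$ such that
\begin{equation}
|b|\le\mathrm{e}^{-(2Y+1)\mu}\qquad\text{for }\mu\ge\gamma_2\lambda,\ \lambda\ge\lambda_0 .
\label{eq:tail}
\end{equation}
To see this, solve the equation on the line $\im z=-(Y+1)$. There $B=\int|U-U(\infty)||dz|\le C\lambda^2$, with $C$ depending on $Y$ and $\lambda_0$. Gronwall's inequality gives $|\mathrm{e}^{i\omega_\infty z}\varphi|\le\mathrm{e}^{B/\omega_\infty}$. Also
\begin{equation}
|\beta|=\frac1{2\omega_\infty}\Big|\int[U-U(\infty)]\,\mathrm{e}^{-i\omega_\infty z}\varphi\,dz\Big|
\le\exp\big[2B/\omega_\infty-2(Y+1)\omega_\infty\big].
\end{equation}
Since $\omega_\infty\ge\mu$, any $\gamma_2$ with $\gamma_2^2\ge2C$ works.

\emph{Longitudinal dependence.} Fix $\mu>0$, assume $q_\infty\neq0$, and replace $q$ by $k+q$, where $k=p_\parallel\tau$. The asymptotic frequencies are $\omega_\pm=[\mu^2+(k\pm q_\infty)^2]^{1/2}$. By the superexponential decay of $f$, the Jost solutions at $\pm\infty$ are entire in $(k,\omega_\pm)$. For real $k$, $n$ is a nonzero multiple of the squared modulus of their Wronskian.

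Suppose this Wronskian vanished for all real $k$. Continue it around a branch point of $\omega_+$, which is not a branch point of $\omega_-$. One nonzero solution would then be proportional to both independent solutions $\sim\mathrm{e}^{\pm i\omega_+z}$, which is impossible. So $n(k)$ is real analytic and not identically zero. It tends to zero as $|k|\to\infty$, because $\int|h|dz\to0$. A zero at $k=0$ therefore lies between two positive maxima.

\begin{center}
{\bf B. NODES FROM GROWTH OFF THE IMAGINARY AXIS}
\end{center}

We construct an entire function $\Phi$ whose growth on the imaginary axis is controlled by $f(iu)$. If $b$ keeps its sign, the same bound holds in a horizontal strip. A determinant identity then transfers the bound to $G$.

\emph{Step 1: the function $\Phi$.} Put $V=-U$. The $A$ amplitude of Simon~\cite{simon,GS} solves
\begin{equation}
\mathcal A(\alpha,z)=V(z+\alpha)-\int_0^\alpha\!du\int_0^{\alpha-u}\!dv\,\mathcal A(v,z+u)\,\mathcal A(\alpha-u-v,z+u).
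\label{eq:A}
\end{equation}
We integrate along straight segments and iterate. The term $\mathcal A_n$ of degree $n$ in $V$ is entire. By induction,
\begin{equation}
|\mathcal A_n|\le\mathsf C_{n-1}\|V\|^n\frac{|\alpha|^{2n-2}}{(2n-2)!}.
\end{equation}
Here $\mathsf C_n\le4^n$ are the Catalan numbers and $\|V\|$ is the supremum on the disk of radius $|z|+|\alpha|$. Thus $\mathcal A$ is entire.

Define $\Phi(\alpha)=\int_0^\alpha\mathcal A(v,0)dv$. Equation~\eqref{eq:A} is the Laplace-transformed Riccati equation, so $r\sim1+2\int_0^\infty\Phi(\alpha)\mathrm{e}^{-2i\mu\alpha}d\alpha$ as formal series. Comparison with Eq.~\eqref{eq:asym} gives
\begin{equation}
\Phi(\alpha)=\sum_{n\ge1}(-1)^nr_n\frac{(2\alpha)^{2n-1}}{(2n-1)!}.
\label{eq:Phi}
\end{equation}
In particular, $\Phi$ is odd. We claim that
\begin{equation}
|\Phi(iy)|\le3\Gamma\mathrm{e}^{6\Gamma y}\qquad\text{whenever}\quad\Gamma\ge\lambda\int_0^y|f(iu)|du .
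\label{eq:axis}
\end{equation}
To prove this, let $\kappa=3\Gamma$ and $a_n=\sup_{0\le u\le y}\int_0^{y-u}|\mathcal A_n(iv,iu)|\mathrm{e}^{-2\kappa v}dv$. On the segment $[0,iy]$ we have $|q|\le\Gamma$ and $\int|q'||dz|\le\Gamma$. Hence $a_1\le\Gamma^2/2\kappa+\Gamma=7\Gamma/6$. Equation~\eqref{eq:A} gives $a_n\le(2\kappa)^{-1}\sum_{j+l=n}a_ja_l$. Since $2a_1\le\kappa$, induction on the partial sums yields $\sum a_n\le2a_1\le3\Gamma$. This proves Eq.~\eqref{eq:axis}.

\emph{Step 2: an amplitude of fixed sign bounds $\Phi$ in a strip.} Increasing $\gamma_1$ only strengthens the theorem. We may therefore assume Eq.~\eqref{eq:near1} and $\gamma_1\ge\max\{1,1/\lambda_0,\int_0^1|f(iu)|du\}$. Fix $y\ge1$, put $Y=(1+\varepsilon)y$, and choose $\gamma_2>\gamma_1$ as in Eq.~\eqref{eq:tail}. For $\lambda\ge\lambda_0$ set
\begin{equation}
\mu_1=\gamma_1\lambda\ge1,\qquad\mu_2=\gamma_2\lambda,\qquad\Gamma=\mu_1+\lambda\int_0^Y|f(iu)|du .
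\end{equation}
Let $\mathcal C$ be the lower semicircle from $-\mu_1$ to $\mu_1$. Apply Cauchy's theorem to $r\mu^{2n-1}$ in the lower half-annulus outside $\mathcal C$. On the large semicircle only the term $r_n/\mu$ contributes, so
\begin{equation}
i\pi r_n=\int_{\mu_1}^\infty J\mu^{2n-1}d\mu+\int_{\mathcal C}r\mu^{2n-1}d\mu .
\end{equation}
By Eq.~\eqref{eq:tail}, $J$ decays faster than any exponential. We can thus sum the series~\eqref{eq:Phi} and obtain
\begin{equation}
-i\pi\Phi(\alpha)=\int_{\mu_1}^\infty J\sin(2\alpha\mu)\,d\mu+\int_{\mathcal C}r\sin(2\alpha\mu)\,d\mu .
\label{eq:rep}
\end{equation}
The last integral is at most $5\mu_1\mathrm{e}^{2\mu_1|\alpha|}$ in modulus. Since $|J|\le3|b|$, we also have $\int_{\mu_2}^\infty|J|\mathrm{e}^{2Y\mu}d\mu\le3$.

Suppose that $b$ has no node in $(\mu_1,\mu_2)$. By Eqs.~\eqref{eq:J} and~\eqref{eq:near1}, there is a constant phase factor $\vartheta$ with $\re(\vartheta J)\ge|J|/2$ on this interval. Setting $\alpha=iu$ in Eq.~\eqref{eq:rep} gives
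\begin{equation}
\int_{\mu_1}^\infty|J|\sinh(2u\mu)\,d\mu\le2\pi|\Phi(iu)|+10\mu_1\mathrm{e}^{2\mu_1u}+9,\qquad0\le u\le Y .
\label{eq:pos}
\end{equation}
For $|\im\alpha|\le Y$ take $u=\max\{|\im\alpha|,1/\mu_1\}$. Then $|\sin2\alpha\mu|\le2\sinh2u\mu$ for $\mu\ge\mu_1$. If $u=|\im\alpha|$, Eq.~\eqref{eq:axis} gives $|\Phi(iu)|\le3\Gamma\mathrm{e}^{6\Gamma|\alpha|}$. If $u=1/\mu_1$, the same equation with $\mu_1$ in place of $\Gamma$ gives $|\Phi(iu)|\le3\mathrm{e}^6\mu_1$. Inserting Eq.~\eqref{eq:pos} into Eq.~\eqref{eq:rep}, we find
\begin{equation}
|\Phi(\alpha)|\le C_0\Gamma\mathrm{e}^{6\Gamma|\alpha|}\qquad(|\im\alpha|\le Y),
\label{eq:strip}
\end{equation}
where $C_0$ is an absolute constant.

\emph{Step 3: the determinant identity.} Let $T_t$ be the operator on $L^2(0,1)$ with kernel
\begin{equation}
T_t(\sigma,\sigma')=\frac t2\Big[\Phi\Big(\frac{t|\sigma-\sigma'|}2\Big)-\Phi\Big(\frac{t(\sigma+\sigma')}2\Big)\Big].
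\end{equation}
For real $V$ and $t>0$, this is the Dirichlet Gel'fand--Levitan kernel~\cite{GL} on $(0,t)$, rescaled to $(0,1)$. Its expression through the $A$ amplitude follows from Eq.~(1.21) and Sec.~9 of Ref.~\cite{GS}. The Gel'fand--Levitan theorem in determinant form~\cite{dyson} states that $V(t)=-2\partial_t^2\ln\det(1+T_t)$. Since $T_t=O(t^2)$, this reads
\begin{equation}
\det(1+T_t)=\exp\Big[\frac12\int_0^t(t-u)U(u)\,du\Big].
\label{eq:det}
\end{equation}
For entire $V$ both sides are entire in $t$. Each of their Taylor coefficients is a polynomial in finitely many Taylor coefficients of $V$. These polynomials agree for real $V$, hence identically. So Eq.~\eqref{eq:det} holds for complex entire $V$ and all complex $t$.

\emph{Step 4: from $\Phi$ to the field.} Define the rectangles
\begin{equation}
\Pi_\nu=\{|\re z|\le(K+\nu\varepsilon)y,\ |\im z|\le(1+\nu\varepsilon)y\}.
\end{equation}
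Constants in this step depend only on $K$ and $\varepsilon$. Let $t\in\Pi_{3/4}$. Because $\Phi$ is odd, $T_t=W+N$ with
\begin{equation}
W=t\,\Phi\Big(\frac{t(\sigma-\sigma')}2\Big)\mathbf 1_{\sigma>\sigma'},\qquad
N=-\frac t2\Big[\Phi\Big(\frac{t(\sigma-\sigma')}2\Big)+\Phi\Big(\frac{t(\sigma+\sigma')}2\Big)\Big].
\end{equation}
The Volterra operator $W$ has a Lipschitz kernel. It is therefore trace class, with $\det(1+W)=1$. Conjugate $W$ by $\exp[-(3+2C_0)\Gamma|t|\sigma]$. By Eq.~\eqref{eq:strip} the result has norm at most $1/2$, so $\|(1+W)^{-1}\|\le\mathrm{e}^{C\Gamma y}$.

The kernel $N$ is analytic for $\sigma$ in a fixed complex neighborhood of $[0,1]$. We choose the neighborhood small enough that both arguments of $\Phi$ stay in $\Pi_1$. There $|N|\le\mathrm{e}^{C\Gamma y}$. Truncating the Chebyshev expansion in $\sigma$ shows that the $n$th singular value of $N$ is at most $\mathrm{e}^{C\Gamma y-cn}$. Weyl's determinant inequality~\cite{traceideals} now gives
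\begin{equation}
\ln|\det(1+T_t)|=\ln|\det[1+(1+W)^{-1}N]|\le\sum_{n\ge1}\ln(1+\mathrm{e}^{C\Gamma y-cn})\le C\Gamma^2y^2 .
\end{equation}

By Eq.~\eqref{eq:det}, the real part of $\int_0^t(t-u)U\,du$ is at most $C\Gamma^2y^2$ on $\Pi_{3/4}$. This function vanishes at $t=0$. Apply the Borel--Carath\'eodory inequality, transferred to the rectangle by a conformal map, and then Cauchy's estimate. The result is $|U|\le C\Gamma^2$ on $\Pi_{1/2}$.

For $s=0$ this means $|q|\le C\Gamma$. For $s=1$, the function $\chi=\exp(-i\int_0^zq)$ solves $\chi''+U\chi=0$ with $\chi(0)=1$ and $\chi'(0)=0$. Hence $|\chi|\le\mathrm{e}^{C\Gamma y}$ on $\Pi_{1/2}$. The same two inequalities, applied to $\ln\chi$, give $|q|\le C\Gamma$ on $\Pi_0$.

Dividing by $\lambda$, we have shown the following. If for some $\lambda\ge\lambda_0$ there is no node in $(\gamma_1,\gamma_2)$, then $\mathcal R(y)\le C(K,\varepsilon)\gamma_1$. Choose $y$ at the outset so that this inequality fails. The corresponding $\gamma_2$ proves Theorem~\ref{th:main}.\qed

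\begin{center}
{\bf C. THE GAUSSIAN PULSE}
\end{center}

We use the level-line method of Dykhne, Davis, and Pechukas~\cite{dykhne,DP,JKP}. The additional work is to make it uniform in $\gamma$. Write $\Omega=\omega/\lambda=(\gamma^2+G^2)^{1/2}$, $\theta(z)=\int_0^z\Omega$, and $H=h/\omega$.

\emph{Transfer along a level line.} On a curve $\im\theta=S$, put $\zeta=\lambda\re\theta$ and $C_\pm=\mathrm{e}^{\pm i\zeta}c_\pm$. Equation~\eqref{eq:frame} becomes
\begin{equation}
dC_\pm/d\zeta=H\mathrm{e}^{\pm2i\zeta}C_\mp .
\end{equation}
Substitute $\tilde C_\pm=C_\pm\mp H\mathrm{e}^{\pm2i\zeta}C_\mp/2i$. This shows that the transfer matrix across an arc is $1+O(\delta)$ whenever
\begin{equation}
\delta=\sup|H|+\int|dH|+\int|H|^2d\zeta
\label{eq:delta}
\end{equation}
is small.

Near a simple TP $z_j$ at $\zeta=\zeta_j$ we have $H=\pm[1+O(z-z_j)]/[6(\zeta-\zeta_j)]$ and $|dH/d\zeta|\le C|\zeta-\zeta_j|^{-2}$. The nearby arcs with $|\zeta-\zeta_j|\ge R$ thus contribute $\delta=O(1/R)$. On the remaining part, indented below $\zeta_j$, the system converges to the one with $H=\pm1/[6(\zeta-\zeta_j)]$. That system is the Airy equation. Its connection formula leaves $C_-$ unchanged and adds $\pm i\mathrm{e}^{2i\zeta_j}C_-$ to $C_+$.

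Suppose now that $z(\theta)$ is analytic in $0\le\im\theta<S$, and that the upper edge contains finitely many simple TPs $\theta_j=\xi_j+iS$. Suppose also that $\delta\to0$ outside their neighborhoods. Moving the contour to the edge does not change the scattering coefficients, since $h$ decays in horizontal strips. Multiplying the triangular transfer matrices and then letting $R\to\infty$ gives
\begin{equation}
b=\mathrm{e}^{-2\lambda S}\Big[\sum_j\kappa_j\mathrm{e}^{2i\lambda\xi_j}+o(1)\Big],
\label{eq:sum}
\end{equation}
with constant phases $|\kappa_j|=1$. Sums of this form were derived for fixed Hamiltonians in Ref.~\cite{JMP}.

\emph{A strict ridge gives one TP.} Let $g(y)=\int_0^yf(iu)du$ and $g(y_0)=\gamma$. Assume that $|f(x+iy)|<f(iy)$ for $x\ne0$ and $0\le y\le y_0$. Since $\im G(x+iy)=\re\int_0^yf(x+iu)du$, we have $|\im G|<g(y)$ for $x\neq0$ and $0<y\le y_0$. Thus $\re\Omega^2>0$ in the strip $0\le y\le y_0$, except at $iy_0$. Moreover,
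\begin{equation}
\re\Omega\ge[\gamma^2-(\im G)^2]^{1/2}.
\end{equation}
Indeed, with $w=\gamma^2-(\im G)^2$, the number $(\re\Omega)^2$ is the nonnegative root of $t^2-[w+(\re G)^2]t-(\re G\im G)^2$. At $t=w$ this polynomial equals $-\gamma^2(\re G)^2\le0$.

It follows that $\im\theta(x+iy)=\int_0^y\re\Omega(x+iu)\,du$ increases with $y$. For $x\ne0$, its value at $y=y_0$ exceeds
\begin{equation}
S_0=\int_0^{y_0}[\gamma^2-g(y)^2]^{1/2}dy .
\label{eq:S0}
\end{equation}
So the level line $\im\theta=S_0$ is a graph over the real axis. Its slope is at most $1$ in modulus, because $|\arg\Omega|<\pi/4$. The only TP on or below it is $iy_0$. The sum~\eqref{eq:sum} then has a single term.

\emph{Uniform estimates.} For the Gaussian, $|f(x+iy)|=\mathrm{e}^{-x^2}f(iy)$, so this geometry holds for every $\gamma$. Let $X=\min(|x|,1)$ and $\tilde\gamma=\min(\gamma,1)$. In the strip $0\le y\le y_0$,
\begin{equation}
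|G|\le\gamma+X,\qquad|G'|\le(1+2y_0\gamma)\mathrm{e}^{-x^2},\qquad|G''|=2|zG'|,\qquad|\Omega|\ge c(1+\gamma)X .
\end{equation}
The second bound uses $g(y)\ge(\mathrm{e}^{y^2}-1)/2y$. For $y_0\ge1/2$ the last bound follows from $|\Omega|^2\ge\gamma^2(1-\mathrm{e}^{-2x^2})$. For $y_0<1/2$ it follows from $|\Omega|\ge|\re G|=\mathrm{e}^{y^2}|\int_0^x\mathrm{e}^{-u^2}\cos(2uy)du|\ge cX$. Differentiating $H$, we obtain
\begin{equation}
|H'|+|H^2\omega|\le\frac{C(1+y_0)^2}{\lambda(1+\gamma)}\,\frac{(\tilde\gamma+X)^2}{X^5}\,(1+|x|)\,\mathrm{e}^{-x^2}.
\label{eq:outer}
\end{equation}

Let $\ell=\min(y_0,1/y_0)$, and view $G/i\gamma$ as a function of $(z-iy_0)/\ell$ on the unit disk. It is bounded, and its derivative at the center is bounded away from zero, uniformly in $\gamma$. The local form of $H$ therefore holds uniformly for $|z-iy_0|\le2c_1\ell$, with $c_1$ a small constant. The $\zeta$ size of this neighborhood is of order $\lambda\gamma\ell$.

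We have $y_0\asymp\gamma$ for $\gamma\le1$ and $y_0^2\asymp1+\ln\gamma$ for $\gamma\ge1$. Integrating Eq.~\eqref{eq:outer} over $|x|\ge c_1\ell$ gives $\delta\le C\epsilon$, where
\begin{equation}
\epsilon=\frac1{\lambda\gamma^2}\quad(\gamma\le1),\qquad\epsilon=\frac{(1+\ln\gamma)^3}{\lambda\gamma}\quad(\gamma\ge1).
\end{equation}
Also $\lambda\gamma\ell\ge c/\epsilon$. Hence
\begin{equation}
|b|=\mathrm{e}^{-2\lambda S_0}[1+o(1)]\qquad\text{as }\epsilon\to0 .
\label{eq:dykhne}
\end{equation}

\emph{Proof of Theorem~\ref{th:gauss}.} At fixed $\lambda$, $\epsilon\to0$ as $\mu\to\infty$, so there are no zeros at large $\mu$. The amplitude is real analytic on $\mu\ge0$. It therefore has finitely many zeros.

Suppose there were zeros along a sequence $\lambda\to\infty$. By Eq.~\eqref{eq:dykhne}, $\lambda\gamma^2=\mu^2/\lambda$ would stay bounded, and we may assume that it converges to some $w\ge0$. Now work on the real axis. By Eq.~\eqref{eq:outer}, the region $|x|\ge R/\sqrt\lambda$ contributes $\delta=O(R^{-2})+O(1/\lambda)$. On the rest of the axis, the mode equation in the variable $\sqrt\lambda\,z$ converges to that of a constant field. Letting $R\to\infty$ gives the Schwinger value $n\to\mathrm{e}^{-\pi w}>0$, a contradiction.\qed

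\begin{center}
{\bf D. ONSET FOR THE DEFORMED PULSES $f_a(z)=\mathrm{e}^{-z^2-az^4}$}
\end{center}

\emph{Existence of dominant TPs.} Fix $\gamma\ne\gamma_*$. The function $G$ has no critical points, so all TPs are simple. Its only finite asymptotic values are its limits in the four sectors of decay~\cite{nevanlinna}, namely $\pm G(\infty)$ and $\pm i\gamma_*$. Thus $G$ is a covering over small disks centered at $\pm i\gamma$.

By Koebe's distortion theorem, each preimage of a half-size disk has diameter comparable to the width of the preimage annulus around it. Outside these inner preimages, $|\Omega|\ge c$. Every path to infinity therefore has $\int|\Omega||dz|=\infty$.

Continue $z(\theta)$ from the real axis along vertical lines, using $dz/d\theta=1/\Omega$. By the preceding paragraph, the continuation can stop only at a TP. It must stop somewhere. Otherwise $z(\theta)$ would be a nonconstant entire function that omits all TPs. This contradicts Picard's theorem, since the odd function $G$ takes both values $\pm i\gamma$.

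The stopping height is lower semicontinuous in $\re\theta$. It tends to infinity as $|\re\theta|\to\infty$, because $\Omega$ approaches a nonzero constant at the ends of each horizontal strip. So it attains a minimum $S$. The minimizers are isolated by the local form $z-z_j\propto(\theta-\theta_j)^{2/3}$, and hence finite in number. Away from them, $\delta=O(1/\lambda)$ in Eq.~\eqref{eq:delta}. Thus Eq.~\eqref{eq:sum} holds with a nonempty sum.

If no $\xi_j$ is zero, this sum is a nonzero trigonometric sum in $\lambda$ with mean zero. It is real because $b$ is real. By almost periodicity, it takes values above some $c>0$ and below $-c$ in every interval of some fixed length. So \emph{$\gamma$ is dark unless some $\xi_j$ vanishes}. The imaginary $\theta$ axis is mapped to the imaginary $z$ axis. Hence $\xi_j=0$ requires $\gamma<\gamma_*$ and $S=S_0$, with $S_0$ given by Eq.~\eqref{eq:S0}.

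\emph{Parts (i) and (ii).} Part (ii) follows at once. For $\gamma\le\gamma_\text{r}$, Eq.~\eqref{eq:ridge_a} gives the strict ridge inequality up to the height $y_0$. By Appendix~C the sum has one term, which proves (i).

\emph{Part (iii).} Let $\gamma_\text{r}^{1+\varepsilon}\le\gamma<\gamma_*$ and suppose that $S=S_0$. We derive a contradiction as $a\to0$, with estimates uniform in $\gamma$.

Put $\phi(Y)=Y^2-Y^4$, and define $Y\in(0,1/\sqrt2]$ by $\phi(Y)=\min(a\ln\gamma,1/4)$. Then $a\ln\gamma=\phi(Y)+o(1)$. Since $\phi(1/\sqrt6)=5/36$, we also have $6Y^2-1\ge c(\varepsilon)>0$. Fix a small $\eta>0$. Then $g((1-\eta)Y/\sqrt a)=o(\gamma)$, and therefore
\begin{equation}
S=S_0\ge(1-2\eta)\,\gamma Y/\sqrt a .
\end{equation}

The function $w(\theta)=G(z(\theta))/\gamma$ omits the values $\pm i$ in $|\im\theta|<S$. On the real axis $|w|\le1/\gamma$. Schottky's theorem, applied in disks of radius $S$, gives $|w|\le C_\eta$ for $|\im\theta|\le(1-\eta)S$. The three-lines theorem then gives $|w|\le C_\eta\gamma^{-\eta}=o(1)$ for $|\im\theta|\le(1-2\eta)S$.

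In that strip $dz/d\theta=[1+o(1)]/\gamma$, so its image contains $|\im z|\le(1-3\eta)S/\gamma$. Hence $|G|\le\gamma$ for $|\im z|\le(1-5\eta)Y/\sqrt a$. By Cauchy's estimate, $|f_a|\le\gamma$ on the line $\im z=Y'/\sqrt a$, where $Y'=(1-6\eta)Y$. Maximizing Eq.~\eqref{eq:ridge_a} along this line yields
\begin{equation}
\phi(Y')+\tfrac14(6Y'^2-1)^2\le\phi(Y)+o(1).
\end{equation}
This is false once $\eta$ is small in terms of $\varepsilon$. So no $\xi_j$ vanishes, and Theorem~\ref{th:onset} is proved.\qed

\begin{center}
{\bf E. SUM RULES AND THE NUMBER OF NODES}
\end{center}

Let $s=1$ and $q'>0$. We regard $r$ as a function of $\omega_\infty$ in the lower half-plane, with $\rho=\omega_\infty^2-q_\infty^2$. On the interval $|\omega_\infty|<q_\infty$ of the real axis, $\mu=-i\sqrt{-\rho}$. We define $L$ using $\omega_\infty>0$.

\emph{No zeros or poles.} For $\im\omega_\infty<0$, both components of the Jost solution of Eq.~\eqref{eq:dirac} decay at $+\infty$. They obey
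\begin{equation}
\psi_{1,2}''+(\rho+q^2\pm iq')\psi_{1,2}=0 .
\end{equation}
Suppose $\psi_1(0)\psi_2(0)=0$. Since $\psi_{1,2}'(0)=-i\mu\psi_{2,1}(0)$, both products $\bar\psi_j\psi_j'$ vanish at the origin. Multiply the equations by $\bar\psi_j$, integrate over $z>0$, and take imaginary parts. The first gives $\im\rho<0$ and the second $\im\rho>0$. This contradiction shows that $r$ has no zeros or poles.

Hence $F=\ln r$ is analytic for $\im\omega_\infty<0$ and vanishes at infinity. On the real axis it has at most logarithmic singularities, because $\mu r$ is meromorphic in $\omega_\infty$.

\emph{Sum rules.} The map $(\psi_1,\psi_2)\to(\bar\psi_2,\bar\psi_1)$ sends solutions with mass $\mu$ to solutions with mass $-\bar\mu$. It gives $F(-\bar\omega_\infty)=-\overline{F(\omega_\infty)}$. For $\omega_\infty>0$ we thus have $F(\omega_\infty)-F(-\omega_\infty)=-2L$.

The function $\ln(\psi_2/\psi_1)$ satisfies Eq.~\eqref{eq:formal}, so $F\sim\sum_{n\ge1}F_{2n}(0)\rho^{-n}$. Integrate $F\rho^n\omega_\infty\,d\omega_\infty$ around a large lower half-disk. The real axis contributes $-\int\rho^nL\,d\rho$, and the semicircle contributes $-i\pi F_{2n+2}(0)$. This proves Eq.~\eqref{eq:sumrule}. The recursion starts with
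\begin{equation}
F_1=-q,\qquad F_2=\frac{iq'}2,\qquad F_3=\frac{q''}4+\frac{q^3}6,\qquad F_4=-\frac{iq'''}8-\frac{iq^2q'}2 .
\end{equation}
Two more steps give $F_6(0)=iq^{(5)}(0)/32+iq'(0)^3/3$, and Eq.~\eqref{eq:moments} follows.

\emph{Sign for $\rho<0$.} For imaginary $\mu$, the quantity $|\psi_1|^2-|\psi_2|^2$ is conserved. At $+\infty$,
\begin{equation}
|\psi_2/\psi_1|^2=\frac{q_\infty-\omega_\infty}{q_\infty+\omega_\infty}<1 .
\end{equation}
Therefore $|r|<1$ and $L>0$. At $\omega_\infty=q_\infty$ the components decouple, so $r\to0$ there. Thus $L$ is also positive near $\rho=0$, and its sign changes are exactly the nodes of $b$.

\emph{Counting.} By Eq.~\eqref{eq:sumrule}, the matrices in Theorem~\ref{th:count} are all positive semidefinite exactly when $\int QLp^2d\rho\ge0$ for every real polynomial $p$.

By Eq.~\eqref{eq:tail}, the measure $|QL|d\rho$, extended symmetrically in $\omega_\infty$, has exponential moments. Polynomials in $\omega_\infty$ are therefore dense in its $L^2$ space~\cite{akhiezer}. Taking even parts shows that polynomials in $\rho$ are dense in $L^2(|QL|d\rho)$. The condition is thus equivalent to $QL\ge0$ almost everywhere.

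Such a $Q$ must vanish at every node. If there are finitely many nodes, the product of the corresponding linear factors works, up to an overall sign. This gives the count. Finally, $L\ge0$ implies that all Hankel determinants are strictly positive. Conversely, positive determinants make all the matrices $(M_{i+j})$ positive definite, which gives $L\ge0$.\qed

\end{document}
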